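\documentclass[a4paper,11pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd}
\usepackage[margin=26mm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Det}{Det}
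\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\loc}{loc}

\title{\LARGE A direct proof of the equivariant Tamagawa Number Conjecture over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}
\begin{abstract}
We deduce the equivariant Tamagawa number conjecture at $s=0$ for all abelian extensions of imaginary quadratic fields from Stark's theorem on elliptic units and the analytic class number formula. The proof covers every prime $p$, needs no hypothesis on $\mu$-invariants, and uses neither Kolyvagin derivatives nor a previously known main conjecture.
\end{abstract}

\section{Introduction}

For a finite abelian extension of number fields $K/k$, the \textit{equivariant Tamagawa Number Conjecture} (eTNC) of Burns and Flach \cite{BF01} predicts a refinement of the analytic class number formula of $K$ that takes the action of $\Gal(K/k)$ into account. For $k=\Q$ it was proved by Burns and Greither \cite{BG03} and Flach \cite{Fla11}.

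Suppose that $k$ is imaginary quadratic. Extending work of Bley \cite{Ble06}, Bullach and Hofer \cite[Thm.~B]{BH23} proved the $p$-part of the conjecture if $p$ splits in $k$, and for non-split $p$ if $p\nmid[K:k]$ or a certain $\mu$-invariant vanishes. They start from an equivariant Iwasawa Main Conjecture, which rests on the theory of Euler systems and on $\mu$-vanishing theorems. To descend in the presence of \textit{trivial zeroes} by the method of \cite{BKS17}, they then prove a conjecture of Mazur--Rubin and Sano using Coleman power series, and a conjecture of Gross--Kuz'min type using $p$-adic transcendence theory.

Two other routes are known. Bullach, Burns, Daoud and Seo \cite{BBDS} avoid most of the descent calculation, but assume that $p$ is odd and that $\mu$-invariants vanish for all abelian extensions of $k$. Bullach and Burns \cite{BB25} treat all $p>3$ unconditionally by developing a theory of Kolyvagin and Stark systems for Selmer complexes over Gorenstein rings.

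In this article we give a short proof of the following result.

\begin{thmintro}\label{thm-A}
Let $k$ be an imaginary quadratic field and $K/k$ a finite abelian extension. Then $\mathrm{eTNC}(h^0(\Spec K),\Z[\Gal(K/k)])$ holds.
\end{thmintro}

This contains \cite[Thm.~B]{BH23}. If $p\in\{2,3\}$ does not split in $k$, the absence of a hypothesis on $\mu$-invariants appears to be new. We also recover \cite[Thm.~A]{BH23}, which is now a consequence rather than an ingredient. (The result \cite[Thm.~C]{BH23} of Gross--Kuz'min type is not needed, and we do not reprove it.)

\begin{corintro}\label{cor-B}
The Iwasawa-theoretic Mazur--Rubin--Sano Conjecture \cite[Conj.~4.2]{BKS17} holds whenever the base field is imaginary quadratic.
\end{corintro}

The proof uses two facts about $L$-values, namely the class number formula and the existence of Stark units over $k$. Everything else is class field theory, Chebotarev's theorem and commutative algebra.

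The failure of the $p$-part of the eTNC is measured by a function $\lambda$ on the characters of $\Gal(k^{\mathrm{ab}}/k)$, and it suffices to show that $\lambda$ is a $\Z_p$-valued measure. By Stark's theorem, the elements of a certain Fitting ideal are denominators for $\lambda$. Over a $\Z_p^2$-extension, $\lambda$ therefore gives rise to a quotient of two power series. To show that this quotient has no poles, we adjoin tamely ramified cyclic extensions, which in the limit contribute new variables $y_0,\dots,y_m$. A computation with tame symbols produces two denominators whose initial forms are, up to scalars, powers of
\[
y_1\cdots y_m\qquad\text{and}\qquad\sum_{i=1}^m x_i\cdot\frac{y_1\cdots y_m}{y_i},
\]
where each $x_i$ is a linear form that involves $y_0$. These forms are coprime, and a fraction with two coprime denominators has no pole. The characters with a trivial zero are then dealt with by an elementary divisibility argument.

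Several of the ideas come from earlier work. The strategy of proving that $\lambda$ is integral and concluding with the class number formula is that of \cite{BBDS}. The use of tame extensions to remove trivial zeroes in Proposition~\ref{trivial-zeroes} is adapted from \cite{BBDS} and from Dasgupta, Kakde and Silliman \cite{DKS} (see also Sakamoto and Kurihara \cite{SK26}). Our auxiliary primes are chosen much as in the theory of Euler systems \cite{Rub00}, the limit process is that of Taylor and Wiles \cite{TW95}, and the description of Bockstein maps by local symbols is familiar from \cite{Bur07}.

Closest to \S\,\ref{tame-section} is recent work of Xu \cite{Xu26}, which builds on work of Fan and Wan and on a manuscript released by OpenAI in which tame variables are patched (see \cite[\S\,1.7]{Xu26}). Xu also replaces Kolyvagin derivatives by the maximal minors of a Bockstein matrix. He works at the height-one prime above an odd $p$, uses auxiliary primes whose Euler factors are units, and makes the matrix generic by a calculation with cochains and commutators. We use primes whose Euler factors vanish at the point under consideration. The matrix can then be written down, and the same argument applies in residue characteristics $0$ and $p$.

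The article is laid out as follows. In \S\,\ref{zeta-section} we define $\lambda$ and restate Stark's theorem, and \S\,\ref{iwasawa-section} contains preparations concerning $\Z_p^2$-extensions. The central argument is in \S\,\ref{tame-section}. In \S\,\ref{final-section} we deduce Theorem~\ref{thm-A} and Corollary~\ref{cor-B}.

\medskip
\noindent\textbf{\sffamily Notation}\ \textit{Arithmetic.} We fix an imaginary quadratic field $k$, a prime number $p$ and an isomorphism $\C\cong\C_p$. We write $d_k$ for the discriminant of $k$, set $w_k=|\cO_k^\times|$, and let $S_p$ be the set of $p$-adic primes of $k$. A `prime' of a number field is always finite, and $G_E$ is the absolute Galois group of a field $E$.

For an abelian extension $E/k$ we set $\cG_E=\Gal(E/k)$ and $\Lambda_E=\Z_p\llbracket\cG_E\rrbracket$. The set of primes that ramify in $E/k$ is $S(E)$, and $D_v$ is the decomposition group at $v$. A \textit{character} is a continuous homomorphism $\chi\colon G_k\to\C_p^\times$ of finite order, and $k_\chi$ is the field it cuts out. The ring $\C_p\llbracket\cG_E\rrbracket=\varprojlim_F\C_p[\cG_F]$, with $F$ running over the finite subextensions of $E/k$, contains $\Lambda_E$. Its elements are determined by their values at characters.

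For a finite extension $F/k$ and a finite set $S$ of places of $k$, we write $A_S(F)$ for the $p$-part of the $S$-class group of $F$, and $X_{F,S}$ for the module of degree-zero $\Z_p$-linear combinations of places of $F$ above $S$.

\smallskip
\noindent\textit{Algebra.} We write $\Fitt$ for the initial Fitting ideal. For a finite abelian group $H$ we set $\NN_H=\sum_{\sigma\in H}\sigma$, and $e_\chi$ is the idempotent of a character $\chi$. If $B$ is a $\Lambda_E$-algebra, then $B^\#$ denotes $B$ with $\sigma\in G_k$ acting as multiplication by $\sigma^{-1}$.

\section{Zeta elements and Stark units}\label{zeta-section}

Let $F/k$ be a finite abelian extension, $S\supseteq S(F)$ a finite non-empty set of primes, and $T$ a finite set of primes disjoint from $S$. Let $C^\bullet_{F,S,T}$ be the $p$-completion of the $T$-modified Weil-\'etale complex of $\mathbb{G}_m$ for the set $S\cup\{\infty\}$, as defined in \cite[\S\,2.2]{BKS16}. It is a perfect complex of $\Lambda_F$-modules, acyclic outside degrees $0$ and $1$. Its $H^0$ is $\Z_p\otimes\cO_{F,S,T}^\times$, where $\cO_{F,S,T}^\times$ is the group of $S$-units congruent to $1$ at all primes above $T$. Its $H^1$ is an extension of $X_{F,S\cup\{\infty\}}$ by the $p$-part of the $S$-ray class group modulo $T$.

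The Dirichlet regulator induces an isomorphism $\C_p\otimes\Det_{\Lambda_F}(C^\bullet_{F,S,T})\cong\C_p[\cG_F]$. The \textit{zeta element} $z_{F,S,T}$ is the preimage of $\sum_\chi L^*_{S,T}(\chi^{-1},0)e_\chi$, where $L^*_{S,T}$ denotes the leading term of the $S$-truncated $T$-modified $L$-function. We choose a $\Lambda_F$-basis $b$ of $\Det_{\Lambda_F}(C^\bullet_{F,S,T})$ and write
\[
z_{F,S,T}=\lambda_F\cdot b\qquad\text{with }\lambda_F\in\C_p[\cG_F]^\times.
\]
The eTNC for $F/k$ is equivalent to the assertion that $\lambda_F\in\Lambda_F^\times$ for every $p$ and every isomorphism $\C\cong\C_p$ (see \cite[\S\,3]{BKS16}). The class of $\lambda_F$ modulo $\Lambda_F^\times$ is defined in the same way for any abelian extension of number fields, and it has the following standard properties (see \cite[\S\,3]{BKS16} and \cite[\S\,2]{Bur01}).
\begin{enumerate}[label=(F\arabic*)]
\item It is independent of $S$ and $T$, and is compatible with the projections $\C_p[\cG_F]\to\C_p[\cG_{F'}]$ for $F'\subseteq F$.
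\item For a subgroup $H\subseteq\cG_F$, the norm $\Nm_H\colon\C_p[\cG_F]\to\C_p[H]$ sends it to the corresponding class for $F/F^H$. For $H=1$ the latter class is trivial, by the analytic class number formula.
\end{enumerate}
The cosets $\lambda_F\Lambda_F^\times$ are compact. By (F1) we can therefore choose their representatives so that they form an element
\[
\lambda=(\lambda_F)_F\in\C_p\llbracket\cG_{k^{\mathrm{ab}}}\rrbracket^\times.
\]
We fix such a choice and write $\lambda_E$ for the image of $\lambda$ in $\C_p\llbracket\cG_E\rrbracket$.

Let $M_{F,S,T}\subseteq H^1(C^\bullet_{F,S,T})$ be the preimage of $X_{F,S}$, and omit $T$ if it is empty. Fix places $w_\infty$ and $w_0$ of $F$ above $\infty$ and above a prime in $S$, respectively. Since $\infty$ splits completely in $F$, a lift of $w_\infty-w_0$ gives a decomposition $H^1(C^\bullet_{F,S,T})=M_{F,S,T}\oplus\Lambda_F$. We use the following basic facts. The first three are in \cite[\S\,2.2]{BKS16}, and the last is \cite[Prop.~3.3]{BF98} combined with Artin--Verdier duality.
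\begin{enumerate}[label=(M\arabic*)]
\item There is an exact sequence $0\to A_S(F)\to M_{F,S}\to X_{F,S}\to0$.
\item For $F'\subseteq F$ one has $M_{F,S}\otimes_{\Lambda_F}\Lambda_{F'}\cong M_{F',S}$.
\item For a prime $\fa\notin S$ there is an exact sequence $\Z_p\otimes(\cO_F/\fa)^\times\to M_{F,S,\{\fa\}}\to M_{F,S}\to0$. Its first term is isomorphic to $\Lambda_F/(\delta_\fa)$, where $\delta_\fa=1-\NN\fa\cdot\Frob_\fa^{-1}$.
\item If $S\supseteq S_p$, then $M_{F,S}\cong H^2(\cO_{F,S},\Z_p(1))$, and (M1) is the sequence given by Kummer theory.
\end{enumerate}
No character vanishes on $\delta_\fa$. For a possibly infinite abelian extension $E/k$ with $S(E)\subseteq S$ we define
\[
\cF_{E,S}=\varprojlim_F\Fitt_{\Lambda_F}(M_{F,S})\subseteq\Lambda_E.
\]

\begin{lem}\label{fitting-lemma}
\begin{enumerate}[label=(\alph*)]
\item For $E'\subseteq E$, the projection $\cF_{E,S}\to\cF_{E',S}$ is surjective.
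\item If $S\supseteq S_p$ and $\ell\notin S$, then $(1-\Frob_\ell)\cF_{E,S}\subseteq\cF_{E,S\cup\{\ell\}}$.
\item If $\chi$ is a character of $\cG_E$ with $\chi(D_v)\neq1$ for all $v\in S$, then $\chi(\cF_{E,S})\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (a) follows from (M2) and compactness. Claim (b) follows from (M4) and the localisation sequence $M_{F,S}\to M_{F,S\cup\{\ell\}}\to\Lambda_F/(1-\Frob_\ell)\to0$. In (c) we may take $E=k_\chi$ by (a), and then $e_\chi(\C_p\otimes M_{E,S})=0$ by (M1).
\end{proof}

The next result is the only place where elliptic units enter.

\begin{prop}\label{stark}
If $\fa\notin S$ is a prime that does not divide $2d_k$, then $\delta_\fa\lambda_E\cdot\cF_{E,S}\subseteq\Lambda_E$.
\end{prop}

\begin{proof}
We may assume that $E=F$ is finite over $k$. Put $T=\{\fa\}$. The residue characteristic of $\fa$ is odd and $\fa$ is unramified in $F/\Q$, so $\cO_{F,S,T}^\times$ is torsion-free. Stark's theorem \cite{Sta80} (see \cite[Ch.~IV, Prop.~3.9]{Tat84}, and \cite[Prop.~2.5]{Rub96} for this formulation) provides $\varepsilon\in\cO_{F,S,T}^\times$ whose image under the Dirichlet regulator is
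\[
\Big(\sum_\chi L'_{S,T}(\chi^{-1},0)e_\chi\Big)(w_\infty-w_0).
\]

Choose a surjection $\Lambda_F^d\to M_{F,S,T}$. Then $C^\bullet_{F,S,T}$ has a representative
\[
\Pi\xrightarrow{(\phi,0)}\Lambda_F^d\oplus\Lambda_F
\]
in which $\phi$ has cokernel $M_{F,S,T}$ (cf.\ \cite[\S\,5.4]{BKS16}). The module $\Pi$ is $\Z_p$-free and of finite projective dimension, hence projective. As $H^0$ and $H^1$ are rationally isomorphic, we may identify $\Pi$ with $\Lambda_F^{d+1}$. We do so in such a way that the standard bases induce the basis $b=\lambda_F^{-1}z_{F,S,T}$.

Let $\eta\in\Lambda_F^{d+1}$ be the vector of signed maximal minors of $\phi$. We claim that $\varepsilon=\pm\lambda_F\eta$, and check this one character at a time. If $e_\chi(\C_p\otimes M_{F,S,T})\neq0$, then $e_\chi\eta=0$. In this case $L_{S,T}(\chi^{-1},s)$ vanishes to order at least two, so $e_\chi\varepsilon=0$ as well. For any other $\chi$, passage to cohomology sends $e_\chi z_{F,S,T}$ to $e_\chi\varepsilon\otimes(w_\infty-w_0)^*$. By Cramer's rule it sends $e_\chi b$ to $\pm e_\chi\eta\otimes(w_\infty-w_0)^*$, with a sign that depends only on $d$. This proves the claim.

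Since $\varepsilon\in\Lambda_F^{d+1}$, we obtain $\lambda_F\Fitt(M_{F,S,T})\subseteq\Lambda_F$. Finally, $\delta_\fa\Fitt(M_{F,S})\subseteq\Fitt(M_{F,S,T})$ by (M3).
\end{proof}

\section{Preparations in Iwasawa theory}\label{iwasawa-section}

\subsection{An auxiliary field}

\begin{lem}\label{cyclic-lemma}
There is a finite Galois extension $k^\dagger/k$ that contains $\mu_{2p}$ and the Hilbert class field of $k$ and has the following property. For each $n\geq1$ and almost all primes $\ell$ that split completely in $k^\dagger(\mu_{w_kp^n})$, there is a cyclic extension of $k$ of degree $p^n$ that is totally ramified at $\ell$ and unramified elsewhere.
\end{lem}

\begin{proof}
Write the class group $\mathrm{Cl}_k$ as a direct sum of cyclic groups generated by classes $[\mathfrak b_j]$ of order $n_j$, and let $\mathfrak b_j^{n_j}=(\alpha_j)$. Take $k^\dagger$ large enough to contain an $n_j$-th root of each $\alpha_j$. If $\ell$ splits completely in $k^\dagger$ and is prime to the $\alpha_j$, then $\alpha_j\equiv\beta_j^{n_j}\bmod\ell$ for some $\beta_j\in\cO_k$. The ideals $\beta_j^{-1}\mathfrak b_j$ then split the ray class group sequence
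\[
1\to(\cO_k/\ell)^\times/\cO_k^\times\to\mathrm{Cl}_k(\ell)\to\mathrm{Cl}_k\to1.
\]
The first term is the inertia group at $\ell$. It is cyclic, and its order is divisible by $p^n$ if $\NN\ell\equiv1\bmod w_kp^n$.
\end{proof}

Let $k_\infty$ be the $\Z_p^2$-extension of $k$, and $k^\cyc$ the cyclotomic $\Z_p$-extension. We fix an element
\[
\gamma_0\in G_{k^\dagger k^\cyc}
\]
that acts non-trivially on $k_\infty$ and topologically generates a pro-$p$ group. It fixes $\mu_{w_kp^n}$ for all $n$.

\subsection{The fraction associated with $\lambda$}

By a \textit{tower} we mean a finite extension $E$ of $k_\infty$ that is abelian over $k$. Then $\cG_E\cong\Gal(E/k_\infty)\times\Z_p^2$, so $\Lambda_E$ is a finite product of reduced complete Cohen--Macaulay local rings of dimension three. The set $S(E)$ is finite and contains $S_p$. Every $D_v$ has open image in $\cG_{k^\cyc}$. For $v\in S_p$, class field theory shows that $D_v$ is open in $\cG_E$. (If $p=v\bar v$ splits, this is because a generator of a power of $v$ has infinite order in the units of $k_{\bar v}$.)

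\begin{lem}\label{torsion-lemma}
Let $E$ be a tower. No height-one prime of $\Lambda_E$ contains both $\gamma_0-1$ and $\cF_{E,S(E)}$. In particular, $\cF_{E,S(E)}$ contains a non-zero divisor.
\end{lem}

\begin{proof}
The group $\cG_E/\overline{\langle\gamma_0\rangle}$ is of the form $\Delta\times\cG_{k^\cyc}$ with $\Delta$ finite. A height-one prime $\fp$ that contains $\gamma_0-1$ corresponds to a minimal prime of $\Z_p[\Delta]\llbracket\cG_{k^\cyc}\rrbracket$. There is thus a character $\chi$ of $\Delta$ such that $\chi\psi$ vanishes on $\fp$ for every character $\psi$ of $\cG_{k^\cyc}$. If $\psi$ has large order, then Lemma~\ref{fitting-lemma}\,(c) applies to $\chi\psi$. This proves the first claim. Every minimal prime of $\Lambda_E$ lies in some such $\fp$, so the second claim follows by prime avoidance.
\end{proof}

By Lemma~\ref{torsion-lemma} and Proposition~\ref{stark} there is a non-zero divisor $a\in\Lambda_E$ with $a\lambda_E\in\Lambda_E$. We set
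\[
\xi_E=(a\lambda_E)/a,
\]
an element of the total ring of fractions of $\Lambda_E$. The identity $a\cdot(a'\lambda_E)=a'\cdot(a\lambda_E)$ shows that
\begin{equation}\label{xi-property}
a'\xi_E=a'\lambda_E\qquad\text{for all }a'\in\Lambda_E\text{ with }a'\lambda_E\in\Lambda_E.
\end{equation}
In particular, $\xi_E$ does not depend on $a$. If $E'\subseteq E$ is a second tower, then $\Lambda_{E'}[1/p]$ is a direct factor of $\Lambda_E[1/p]$. The projection therefore preserves non-zero divisors and sends $\xi_E$ to $\xi_{E'}$.

\section{Auxiliary tame extensions}\label{tame-section}

In this section we fix a tower $E$ and write $\Lambda=\Lambda_E$ and $S=S(E)$. Let $\fq$ be a prime ideal of $\Lambda$ with $\dim\Lambda/\fq=1$. The normalisation $\fo$ of $\Lambda/\fq$ is finite over $\Lambda/\fq$, and is the valuation ring of a local field $\kappa$ of characteristic $0$ or $p$. Let $\rho\colon\Lambda\to\fo$ be the natural map.

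\begin{thm}\label{no-pole}
If $\rho(\gamma_0)\neq1$ and $\rho(D_v)\neq1$ for all $v\in S$, then $\xi_E\in\Lambda_\fq$.
\end{thm}

We assume these hypotheses for the rest of the section. Let $\varpi$ be a uniformiser of $\fo$, and set
\[
\fo_n=\fo/\varpi^n,\qquad\cT=\fo^\#(1),\qquad\cT_n=\cT/\varpi^n.
\]
We identify $\cT$ with $\fo$ as an $\fo$-module. The element $\gamma_0$ acts on it by $\rho(\gamma_0)^{-1}\neq1$. By Chebotarev's theorem we can therefore fix a prime $\fa\notin S$ with $\fa\nmid2d_k$ and $\rho(\delta_\fa)\neq0$.

For a finite set of primes $\Sigma\supseteq S_p$ we abbreviate $H^i(\cO_{k,\Sigma},-)$ to $H^i_\Sigma(-)$. As $k$ is totally imaginary, these functors vanish on $p$-primary modules for $i>2$ \cite[(8.3.18)]{NSW}, so $H^2_\Sigma$ is right exact. By Shapiro's lemma and (M4) we obtain
\begin{equation}\label{base-change}
H^2_\Sigma(B^\#(1))\cong M_{F,\Sigma}\otimes_{\Lambda_F}B
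\end{equation}
for every finite abelian $F/k$ with $S(F)\subseteq\Sigma$ and every $\Lambda_F$-algebra $B$ of finite cardinality.

\subsection{The choice of primes}\label{primes-section}

The $\fo$-modules $H^i_S(\cT)$ are finitely generated, and $H^0_S(\cT)=0$. Tate's Euler characteristic formula \cite[(8.7.4)]{NSW}, applied to $\cT_1$, shows that for some $m\geq1$ one has
\[
\operatorname{rank}_\fo H^1_S(\cT)=m,\qquad\operatorname{rank}_\fo H^2_S(\cT)=m-1.
\]
From (M1) and \eqref{base-change} we get an exact sequence
\[
\big(\varprojlim_{F\subseteq E}A_S(F)\big)\otimes_\Lambda\fo\to H^2_S(\cT)\to\big(\varprojlim_{F\subseteq E}X_{F,S}\big)\otimes_\Lambda\fo\to0.
\]
The last module is torsion, since it is annihilated by $\prod_{v\in S}(\rho(\sigma_v)-1)$ for any $\sigma_v\in D_v$. The surjection $G_E\to\varprojlim A_S(F)$ of class field theory thus induces a continuous homomorphism
\[
\cl\colon G_E\to H^2_S(\cT)
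\]
whose image spans $\kappa\otimes H^2_S(\cT)$. The open subgroup $\Omega=G_{Ek^\dagger}$ of $G_E$ acts trivially on $\cT$, so each $u\in H^1_S(\cT)$ restricts to a homomorphism $\Omega\to\fo$.

\begin{lem}\label{general-position}
There are $\gamma_1,\dots,\gamma_m\in\Omega$, classes $u_1,\dots,u_m\in H^1_S(\cT)$, and non-zero elements $c,s_1,\dots,s_m$ of $\fo$ such that
\begin{enumerate}[label=(\roman*)]
\item $u_i(\gamma_i)=c$, and $u_j(\gamma_i)=0$ for $j\neq i$;
\item $\sum_{i=1}^ms_i\cl(\gamma_i)=0$, and $c$ annihilates $H^2_S(\cT)/\sum_{i=1}^m\fo\cl(\gamma_i)$;
\item $\rho(\gamma_0)-1$ divides $c$, and $c\,\fo\subseteq\rho(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Evaluation and $\cl$ map $\Omega$ to the vector spaces $V_1=\Hom_\fo(H^1_S(\cT),\kappa)$ and $V_2=\kappa\otimes H^2_S(\cT)$. We claim that the preimage of any proper subspace has Haar measure zero.

Let $f$ be either the restriction to $G_{E(\mu_{2p})}$ of a non-torsion class in $H^1_S(\cT)$, or the composite of $\cl$ with a non-zero linear form on $V_2$. It suffices to show that $f$ has infinite image. We have $f\neq0$. In the first case this holds because the kernel of restriction lies in $H^1(\cG_{E(\mu_{2p})},\cT)$, which is annihilated by $\rho(\gamma_0)-1$ since the group is abelian. Conjugation by $\gamma_0$ multiplies $f$ by $\rho(\gamma_0)^{\pm1}$, so the image of $f$ is a non-zero subgroup of $\kappa$ that is stable under $\rho(\gamma_0)$. In characteristic $0$ it is clearly infinite. In characteristic $p$ it is infinite because the principal unit $\rho(\gamma_0)\neq1$ has infinite order. This proves the claim.

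We can now choose the $\gamma_i$ one after another so that, in both $V_1$ and $V_2$, the image of $\gamma_i$ avoids every proper subspace spanned by the images of a subset of $\{\gamma_1,\dots,\gamma_{i-1}\}$. Then the images of $\gamma_1,\dots,\gamma_m$ form a basis of $V_1$, and the images of any $m-1$ of them form a basis of $V_2$. In particular, all coefficients of a non-trivial linear relation between their images in $V_2$ are non-zero. The lemma follows by clearing denominators and taking $c$ sufficiently divisible.
\end{proof}

These data are fixed from now on. The choices that follow depend on an integer $n\geq1$, and all primes are chosen outside $S\cup\{\fa\}$ and outside the exceptional set of Lemma~\ref{cyclic-lemma}.

Let $F\subseteq E$ be a finite extension of $k$ such that $\rho\bmod\varpi^n$ factors through $\Lambda_F$. Let $\Phi/k$ be a finite Galois extension that contains $k^\dagger(\mu_{w_kp^n})$ and the Hilbert class field of $F$, and is such that each $u_j\bmod\varpi^n$ vanishes on $G_\Phi$. By Chebotarev's theorem there are distinct primes $\ell_1,\dots,\ell_m$, unramified in $\Phi$, with Frobenius elements $\varphi_i\in G_k$ that satisfy
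\begin{equation}\label{frobenius}
\varphi_i|_\Phi=\gamma_i|_\Phi.
\end{equation}
These primes split in the Hilbert class field of $k$, so we can write $\ell_i=(\pi_i)$. By considering ramification at the $\ell_i$ we see that $\Phi(\pi_1^{1/p},\dots,\pi_m^{1/p})$ has degree $p^m$ over $\Phi$. As $\gamma_0$ fixes $\mu_p$, the automorphism $\gamma_0|_\Phi$ extends to one of this field that fixes no $p$-th root of any $\pi_i$. Hence there is a further prime $\ell_0$, with a Frobenius element $\varphi_0$, such that \eqref{frobenius} also holds for $i=0$ and no $\pi_i$ is a $p$-th power modulo $\ell_0$.

For $0\leq i\leq m$, let $L_i/k$ be a cyclic extension of degree $p^n$ given by Lemma~\ref{cyclic-lemma} for $\ell_i$, and let $\psi_i\colon G_k\to\Z/p^n\Z$ be a surjection that cuts out $L_i$. For $i\geq1$, the Artin symbol of $\ell_i$ in $\cG_{L_0}$ is the image of $\pi_i$ under a surjection $(\cO_k/\ell_0)^\times\to\cG_{L_0}$. Therefore
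\begin{equation}\label{inert}
\psi_0(\varphi_i)\in(\Z/p^n\Z)^\times\qquad\text{for }1\leq i\leq m.
\end{equation}

Put $S_n=S\cup\{\ell_0,\dots,\ell_m\}$ and $E_n=EL_0\cdots L_m$. The $\psi_i$ identify $\cG_{E_n}$ with $\cG_E\times(\Z/p^n\Z)^{m+1}$. Writing $1+y_i$ for the standard generator of the factor given by $\psi_i$, we obtain $\Lambda_{E_n}=R/J_n$, where
\[
R=\Lambda\llbracket y_0,\dots,y_m\rrbracket,\qquad J_n=\big((1+y_i)^{p^n}-1\mid0\leq i\leq m\big).
\]
The ring $R$ does not depend on $n$. We write $\cF_n\subseteq R$ for the preimage of $\cF_{E_n,S_n}$.

\subsection{Computation of a Bockstein homomorphism}

We abbreviate $(y_0,\dots,y_m)$ to $y$, extend $\rho$ to a map $R\to\fo\llbracket y\rrbracket$, and let $I$ be the ideal of $\fo\llbracket y\rrbracket$ generated by the $y_i$.

\begin{prop}\label{two-denominators}
There is an integer $r\geq1$ with the following property. For every $n$ there are $f_n,g_n\in\cF_n$ and linear forms $x_1,\dots,x_m\in\fo[y]$ such that the coefficient of $y_0$ in $x_i$ belongs to $s_i\fo^\times$, and
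\[
\rho(f_n)\equiv cP^r,\qquad\rho(g_n)\equiv cQ^r\qquad\mod(\varpi^n)+I^{mr+1},
\]
where
\[
P=c^{m+2}y_1\cdots y_m,\qquad Q=c^{m+1}\sum_{i=1}^mx_i\cdot\frac{y_1\cdots y_m}{y_i}.
\]
\end{prop}

\begin{proof}
\textit{Step 1: the localisation sequence.} Put $N_0=H^2_{S_n}(\cT_n)$ and consider the exact sequence
\[
H^1_{S_n}(\cT_n)\to\bigoplus_{i=0}^mH^0(k_{\ell_i},\cT_n(-1))\to H^2_S(\cT_n)\to N_0\to\bigoplus_{i=0}^mH^2(k_{\ell_i},\cT_n),
\]
whose first arrow is restriction to the inertia groups. Here $H^2_S(\cT_n)=H^2_S(\cT)/\varpi^n$, and $H^2(k_{\ell_i},\cT_n)\cong\fo_n/(\rho(\gamma_i)-1)$ by \eqref{frobenius}. In particular, $N_0$ is generated over $\fo$ by $r$ elements, for some $r\geq1$ that is independent of $n$.

Let $i\geq1$. Then $\ell_i$ splits completely in $F$, and $H^0(k_{\ell_i},\cT_n(-1))$ is free of rank one over $\fo_n$. In the localisation sequence for $\mu_{p^n}$ over $\cO_{F,S}$, the second arrow sends a prime above $\ell_i$ to its ideal class. For the prime determined by $\varphi_i$, this class corresponds to $\gamma_i$ under the Artin map, by \eqref{frobenius}. By Shapiro's lemma, that sequence maps to the displayed one via $\rho$. Hence a generator of $H^0(k_{\ell_i},\cT_n(-1))$ maps to $\cl(\gamma_i)\bmod\varpi^n$. Lemma~\ref{general-position}\,(ii) and (iii) now have two consequences:
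\begin{enumerate}[label=(\alph*)]
\item $c^2$ annihilates the kernel of $\loc\colon N_0\to\bigoplus_{i=1}^mH^2(k_{\ell_i},\cT_n)$;
\item there is a class $u_0\in H^1_{S_n}(\cT_n)$ whose restriction to the inertia group at $\ell_i$ is $s_i$ times a generator of $H^0(k_{\ell_i},\cT_n(-1))$, for each $i\geq1$.
\end{enumerate}

\textit{Step 2: tame symbols.} For $u\in H^1_{S_n}(\cT_n)$ we put
\[
\beta(u)=\sum_{j=0}^m(\psi_j\cup u)\,y_j\in N_0[y].
\]
Let $i\geq1$. In the decomposition group that contains $\varphi_i$, choose an inertia element $\tau_i$ with $\psi_i(\tau_i)=1$. This decomposition group acts trivially on $\cT_n$, and $\tau_i,\varphi_i$ form a $\Z/p^n\Z$-basis of its maximal abelian quotient of exponent $p^n$. The cup product on $H^1(k_{\ell_i},\Z/p^n\Z)$ is the tame symbol. It is perfect, and it is alternating because $\NN\ell_i\equiv1\bmod2p^n$. We may therefore identify $H^2(k_{\ell_i},\cT_n)$ with $\fo_n$ so that $\psi\cup u$ becomes $\psi(\tau_i)u(\varphi_i)-\psi(\varphi_i)u(\tau_i)$. As $\psi_j(\tau_i)=0$ for $j\neq i$, the $i$-th component of $\loc\beta(u)$ is
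\[
u(\varphi_i)\,y_i-u(\tau_i)\sum_{j=0}^m\psi_j(\varphi_i)\,y_j.
\]
For $j\geq1$ we have $u_j(\tau_i)=0$ and $u_j(\varphi_i)=u_j(\gamma_i)$ in $\fo_n$, while $u_0(\tau_i)\in s_i\fo_n^\times$ by (b). In view of \eqref{inert}, the vectors $\loc\beta(u_1),\dots,\loc\beta(u_m),\loc\beta(u_0)$ are thus the columns, modulo $\varpi^n$, of a matrix
\[
\begin{pmatrix}cy_1&&&x_1\\&\ddots&&\vdots\\&&cy_m&x_m\end{pmatrix}
\]
with linear forms $x_i$ as in the statement. Its maximal minors are $c^my_1\cdots y_m$ and $\pm c^{m-1}x_iy_1\cdots y_m/y_i$, and they annihilate its cokernel. By (a) it follows that
\begin{equation}\label{annihilation}
P\text{ and }Q\text{ annihilate }N_0[y]\big/\big(\beta(u_0),\dots,\beta(u_m)\big).
\end{equation}

\textit{Step 3: Fitting ideals.} Let $B=\fo_n\llbracket y\rrbracket/(\rho(J_n))$ and $N=H^2_{S_n}(B^\#(1))$. Then $N/IN=N_0$, so $N$ is generated by $r$ elements and there is a surjection of graded $\fo[y]$-modules
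\[
N_0[y]\to\bigoplus_{j\geq0}I^jN/I^{j+1}N.
\]
This surjection kills every $\beta(u)$. Indeed, as $p^n\fo_n=0$ there is an exact sequence
\[
0\to\bigoplus_{j=0}^m\cT_n\,y_j\to(B/I^2B)^\#(1)\to\cT_n\to0.
\]
Its connecting map on $H^1_{S_n}$ is $\pm\beta$, and $H^2_{S_n}$ of its middle term is $N/I^2N$.

It now follows from \eqref{annihilation} that $PN\subseteq I^{m+1}N$. On a system of $r$ generators of $N$, multiplication by $P$ is therefore given by a matrix $A$ with entries in $I^{m+1}$. The image in $B$ of
\[
\det(P\cdot1_r-A)\in P^r+I^{mr+1}
\]
belongs to $\Fitt_B(N)$. By \eqref{base-change} and Lemma~\ref{fitting-lemma}\,(a), this Fitting ideal is generated by the image of $\cF_n$. Since $c\,\fo\llbracket y\rrbracket\subseteq\rho(R)$, we conclude that $c\det(P\cdot1_r-A)\in\rho(\cF_n)+(\varpi^n)$. This gives $f_n$, and the same argument applied to $Q$ gives $g_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{no-pole}}

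For $f\in\cF_n$, Proposition~\ref{stark} shows that $\delta_\fa\lambda_{E_n}f$ belongs to $\Lambda_{E_n}$. We write $\hat f$ for a lift of this element to $R$. Then
\begin{equation}\label{cross}
f\hat g\equiv g\hat f\mod J_n\qquad\text{for all }f,g\in\cF_n.
\end{equation}

Besides $f_n$ and $g_n$ we need a third element of $\cF_n$, which links $E_n$ to $E$. Fix a non-zero divisor $a\in\cF_{E,S}$ and put $\hat a=\delta_\fa\lambda_Ea\in\Lambda$. By Lemma~\ref{fitting-lemma}\,(a) and (b), the element $(1-\varphi_0)a$ lifts to $\cF_{EL_0,S\cup\{\ell_0\}}$. Let $a_n,\hat a_n\in\Lambda\llbracket y_0\rrbracket$ represent such a lift and its product with $\delta_\fa\lambda_{EL_0}$, so that
\begin{equation}\label{descent-1}
a_n(0)=(1-\varphi_0)a,\qquad\hat a_n(0)=(1-\varphi_0)\hat a.
\end{equation}
For $i\geq1$ choose a lift $t_i\in\Z_p^\times$ of $\psi_0(\varphi_i)$. The product of the elements $1-\Frob_{\ell_i}$ of $\Lambda_{EL_0}$ is represented by
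\[
e_n=\prod_{i=1}^m\big(1-\varphi_i|_E\cdot(1+y_0)^{t_i}\big).
\]
By the same two parts of Lemma~\ref{fitting-lemma}, we can choose $h_n\in\cF_n$ and $\hat h_n$ with
\begin{equation}\label{descent-2}
h_n(y_0,0,\dots,0)=e_na_n,\qquad\hat h_n(y_0,0,\dots,0)=e_n\hat a_n.
\end{equation}

As $n$ varies, the elements $f_n,g_n,h_n,a_n$, their companions $\hat f_n,\hat g_n,\hat h_n,\hat a_n$, and the $x_i$, $t_i$ and $\varphi_i|_E$ range over fixed compact metrisable spaces. We pass to a subsequence along which they all converge. We denote the limits of the power series by $f_\infty,\hat f_\infty,e_\infty$ and so on, and keep the names $x_i,t_i,\varphi_i,Q$ for the limits of the other objects. The relations \eqref{descent-1} and \eqref{descent-2} persist. Since $J_n$ tends to $0$, the congruences \eqref{cross} become equalities
\begin{equation}\label{cross-limit}
f_\infty\hat g_\infty=g_\infty\hat f_\infty,\qquad f_\infty\hat h_\infty=h_\infty\hat f_\infty.
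\end{equation}
In the limit we also have $\rho(\varphi_i)=\rho(\gamma_i)$ for $0\leq i\leq m$.

The coefficient of $y_0$ in $x_i$ still lies in $s_i\fo^\times$, and so is non-zero. Hence none of $y_1,\dots,y_m$ divides $Q$, which means that $P$ and $Q$ are coprime in $\kappa[y]$. The series $\rho(f_\infty)$ and $\rho(g_\infty)$ have initial forms $cP^r$ and $cQ^r$. They are therefore coprime non-units of the factorial ring $\kappa\llbracket y\rrbracket$, and generate an ideal of height two.

Consider the Cohen--Macaulay local ring $R'=\Lambda_\fq\llbracket y\rrbracket$. As $R'/\fq R'=\kappa\llbracket y\rrbracket$, we have
\[
\dim R'/(f_\infty,g_\infty)\leq\dim\Lambda_\fq+(m-1)=\dim R'-2,
\]
so $f_\infty,g_\infty$ is a regular sequence in $R'$. The first equality in \eqref{cross-limit} now shows that $\hat f_\infty=\Xi f_\infty$ for some $\Xi\in R'$, and the second shows that $\hat h_\infty=\Xi h_\infty$. By \eqref{descent-2} we obtain
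\[
e_\infty\hat a_\infty=\Xi(y_0,0,\dots,0)\,e_\infty a_\infty\qquad\text{in }\Lambda_\fq\llbracket y_0\rrbracket.
\]
The image of $e_\infty$ in $\kappa\llbracket y_0\rrbracket$ is $\prod_{i=1}^m(1-(1+y_0)^{t_i})\neq0$. By the same dimension argument, $e_\infty$ is a non-zero divisor in $\Lambda_\fq\llbracket y_0\rrbracket$. We cancel it, set $y_0=0$, and use \eqref{descent-1} to get
\[
(1-\varphi_0)\hat a=\Xi(0)\,(1-\varphi_0)a\qquad\text{in }\Lambda_\fq.
\]
Both $1-\varphi_0$ and $\delta_\fa$ are units of $\Lambda_\fq$. Hence $\xi_E=\hat a/(\delta_\fa a)=\delta_\fa^{-1}\Xi(0)$ belongs to $\Lambda_\fq$.\qed

\section{Abelian extensions of an imaginary quadratic field}\label{final-section}

\subsection{Integrality in towers}

\begin{thm}\label{measure}
There is an element $\xi\in\Lambda_{k^{\mathrm{ab}}}$ such that $\chi(\xi)=\chi(\lambda)$ for every character $\chi$ that satisfies $\chi(D_v)\neq1$ for all $v\in S_p$.
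\end{thm}

\begin{proof}
We first show that $\xi_E\in\Lambda_E$ for every tower $E$. As $\Lambda_E$ is Cohen--Macaulay, it suffices to prove that $\xi_E\in(\Lambda_E)_\fp$ for each height-one prime $\fp$.

If $p\notin\fp$, let $H$ be the kernel of $\Gal(E/k_\infty)\to(\Lambda_E/\fp)^\times$. Then $\NN_H\notin\fp$, so $\Lambda_E\to\Lambda_{E^H}$ becomes an isomorphism after localisation at $\fp$. In this case we may therefore replace $E$ by $E^H$ and assume that $H=1$.

Suppose that $\gamma_0-1\in\fp$. The proof of Lemma~\ref{torsion-lemma} gives a character that vanishes on $\fp$ but not on $\cF_{E,S(E)}$, and hence not on $\delta_\fa\cF_{E,S(E)}$. The claim then follows from Proposition~\ref{stark} and \eqref{xi-property}.

Suppose that $\gamma_0-1\notin\fp$. For each $v\in S(E)$ there is $\sigma_v\in D_v$ with $\sigma_v-1\notin\fp$. Otherwise the two-dimensional ring $\Lambda_E/\fp$ would be a quotient of $\Z_p\llbracket\cG_E/D_v\rrbracket$. For reasons of dimension this forces $v\notin S_p$ and $p\notin\fp$, and then the inertia group at $v$ would be a non-trivial subgroup of $H$.

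The local domain $\Lambda_E/\fp$ has infinitely many height-one primes, and only finitely many of them contain the non-zero element $(\gamma_0-1)\prod_v(\sigma_v-1)$. So there is a prime $\fq\supseteq\fp$ to which Theorem~\ref{no-pole} applies, and again $\xi_E\in(\Lambda_E)_\fp$.

The compatible elements $\xi_E\in\Lambda_E$ now define $\xi\in\Lambda_{k^{\mathrm{ab}}}$. Let $\chi$ be as in the statement and put $E=k_\chi k_\infty$. Since $S(E)=S(k_\chi)\cup S_p$, Lemma~\ref{fitting-lemma}\,(c) provides $a\in\cF_{E,S(E)}$ with $\chi(a)\neq0$. By Proposition~\ref{stark} and \eqref{xi-property} we have $\delta_\fa a\xi_E=\delta_\fa a\lambda_E$, and therefore $\chi(\xi)=\chi(\lambda)$.
\end{proof}

\subsection{Trivial zeroes}

It remains to show that $\nu=\lambda-\xi$ also vanishes at the other characters.

\begin{prop}\label{trivial-zeroes}
If $\chi$ is trivial or $k_\chi\not\subseteq k(\mu_{p^\infty})$, then $\chi(\nu)=0$.
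\end{prop}

\begin{proof}
Put $K=k_\chi$ and fix a prime $\fa\notin S(K)$ with $\fa\nmid2d_k$. For each $v\in S_p$ choose a generator $\pi_v$ of a positive power of $v$ that is a $[K:k]$-th power in $k$. The class of $\pi_v$ in $H^1(k,\Z_p(1))$ is non-torsion, and restriction to $k(\mu_{p^\infty})$ has torsion kernel. The Kummer homomorphism $\theta_v\colon G_{k(\mu_{p^\infty})}\to\Z_p(1)$ of $\pi_v$ is therefore non-zero, and its kernel has measure zero. We can thus fix $\gamma\in G_{k(\mu_{p^\infty})}$ such that $\theta_v(\gamma)\neq0$ for all $v\in S_p$, and such that $\chi(\gamma)\neq1$ if $\chi$ is non-trivial.

Let $n\geq1$. For an integer $n'$, choose a prime $\ell\notin S(K)\cup S_p\cup\{\fa\}$ with a Frobenius element that agrees with $\gamma$ on $K(\mu_{p^{n'}},\pi_v^{1/p^{n'}}\mid v\in S_p)$. Modulo a prime above $\ell$, the power $\pi_v^{(\NN\ell-1)/p^{n'}}$ is congruent to the image of $\theta_v(\gamma)$ in $\mu_{p^{n'}}$. Taking $n'$ large, we ensure that $p^n$ divides the order of each $\pi_v$ in $(\cO_k/\ell)^\times/\cO_k^\times$.

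Let $F$ be the composite of $K$ and the ray class field $k(\ell)$, and put $S=S(K)\cup\{\ell\}$. The inertia group of $\ell$ in $\cG_F$ is the cyclic group $(\cO_k/\ell)^\times/\cO_k^\times$. Let $H$ be its subgroup of order $p^n$. At every place other than $v$ and $\ell$, the local reciprocity symbol of $\pi_v$ is trivial on both $K$ and $k(\ell)$. By the product formula, the symbol of $\pi_v$ at $\ell$ lies in $D_v$. Hence
\begin{equation}\label{H-in-D}
H\subseteq D_v\qquad\text{for all }v\in S_p.
\end{equation}

Up to isomorphism, $X_{K,S}$ depends on $\ell$ only through $\gamma|_K$, and $e_\chi(\C_p\otimes X_{K,S})=0$. (If $\chi$ is trivial, then $S=\{\ell\}$ and $X_{K,S}=0$.) So there is an element $a\in\Fitt(A_\varnothing(K))\cdot\Fitt(X_{K,S})$ that is independent of $n$ and satisfies $\chi(a)\neq0$. By (M1) it lies in $\cF_{K,S}$, and so it lifts to some $\tilde a\in\cF_{F,S}$.

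By Proposition~\ref{stark}, the element $x=\delta_\fa\tilde a\nu_F$ belongs to $\Lambda_F$. By \eqref{H-in-D} and Theorem~\ref{measure}, it vanishes at every character that is non-trivial on $H$. Thus $x$ is fixed by $H$, and so $x\in\NN_H\Lambda_F$. It follows that
\[
\chi(\delta_\fa a)\,\chi(\nu)=\chi(x)\in p^n\Z_p[\operatorname{im}\chi].
\]
The left hand side does not depend on $n$, so $\chi(\nu)=0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm-A} and Corollary~\ref{cor-B}}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
It is enough to show that $\nu=0$. Indeed, $\lambda_K=\xi_K$ then belongs to $\Lambda_K$, and it is a unit because its norm to $\Z_p$ is a unit by (F2).

Suppose first that $D_v=\Gal(k(\mu_{p^\infty})/k)$ for all $v\in S_p$. Then each character is covered by Theorem~\ref{measure} or by Proposition~\ref{trivial-zeroes}, so $\nu=0$. As $p$ is totally ramified in $\Q(\mu_{p^\infty})$, this proves the $p$-part of the theorem whenever $p$ splits in $k$ or $k\subseteq\Q(\mu_{p^\infty})$.

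In the remaining case, let $k_1$ be the decomposition field of $p$ in $k(\mu_{p^\infty})/\Q$. It is not contained in $k$, and it has degree at most two because $k_1\cap\Q(\mu_{p^\infty})=\Q$. Hence $K_0=kk_1$ is biquadratic, and the only character that is not yet covered is the quadratic character $\chi_0$ of $K_0/k$.

The third quadratic subfield of $K_0$ is $k_2=K_0\cap\Q(\mu_{p^\infty})$. One of $k_1$ and $k_2$ is imaginary, and we call it $k'$. Either $p$ splits in $k'$ or $k'\subseteq\Q(\mu_{p^\infty})$, so the $p$-part of the theorem has already been proved over $k'$.

The field $F=K_0(\mu_{p^n})$ is abelian over both $k$ and $k'$. Put $H=\Gal(F/K_0)$. By (F2) for $F/k'$, the class attached to $F/K_0$ is trivial. By (F2) for $F/k$, this means that $\Nm_H(\lambda_F)\in\Z_p[H]^\times$. The value of $\Nm_H(\lambda_F)$ at a character of $H$ is the product of the values of $\lambda_F$ at its two extensions to $\cG_F$, and likewise for $\xi_F$. As $\lambda$ and $\xi$ agree away from $\chi_0$, we find that
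\[
\frac{\mathbf 1(\lambda)\,\chi_0(\nu)}{|H|}\cdot\NN_H=\Nm_H(\lambda_F)-\Nm_H(\xi_F)\in\Z_p[H],
\]
where $\mathbf 1$ is the trivial character. The $p$-part of $|H|$ is unbounded as $n$ grows, and $\mathbf 1(\lambda)\neq0$. Therefore $\chi_0(\nu)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-B}]
By \cite[Thm.~1.1]{BKS16}, the eTNC for a finite abelian extension $K'/k$ implies the congruence of Mazur--Rubin and Sano for $K'/K/k$, for every intermediate field $K$. By Theorem~\ref{thm-A} this applies when $K'$ is any layer of the $\Z_p$-extension of $K$ under consideration. The Iwasawa-theoretic conjecture is obtained by taking the inverse limit of these congruences.
\end{proof}

\end{document}
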